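# A short proof of the density theorem for tiling the H-shaped tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Sun and Wang determined asymptotically the maximum number of edges in an $n$-vertex graph with fewer than $\beta n$ vertex-disjoint copies of the H-shaped tree. We give a short, elementary and self-contained proof of their theorem for the whole range of $\beta$. It needs no regularity lemma, no analysis of configurations and no computer calculation. It also improves the error term from $o(n^2)$ to $O(n^{3/2})$, and it applies to every balanced double star on at least six vertices.

## 1. Introduction

Let $H$ be the six-vertex tree obtained from an edge by attaching two leaves to each end. An *$H$-tiling* of a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$, called *tiles*. Let $\nu(G)$ be the largest size of an $H$-tiling of $G$. Let $\mathrm{ex}(n,\beta n\cdot H)$ be the largest number of edges in an $n$-vertex graph with $\nu(G)<\beta n$. In the degenerate case $\beta=0$, we read this condition as $\nu(G)=0$.

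For $0\le\beta\le 1/6$, put

$$
\Xi(\beta)=\max\{3\beta(1-3\beta),\,18\beta^2\}
=\begin{cases}
3\beta(1-3\beta), & 0\le \beta\le 1/9,\\
18\beta^2, & 1/9\le\beta\le 1/6.
\end{cases}
$$

**Theorem 1** (Chen, Liu, Sun and Wang [2])**.** *For every $\beta\in[0,1/6]$,*

$$
\mathrm{ex}(n,\beta n\cdot H)=(\Xi(\beta)+o(1))\,n^2 .
$$

### Previous work

Erdős and Gallai [3] solved the corresponding problem for matchings. Grosu and Hladký [4] proved an upper bound for tilings by any bipartite graph, which gives Theorem 1 for $\beta\ge 2/15$. The full theorem, which refutes a conjecture of Lang [7], was proved in [2].

To my knowledge, the proof in [2] is the only previous one. It uses the regularity lemma, a version of the blow-up lemma, and an iteration over blow-ups with mixed tilings by three graphs. Its core is a long case analysis of the edges between two tiles, followed by a quadratic optimization done by computer.

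### What is new

We give a direct proof of the following stronger statement.

**Theorem 2.** *Every $n$-vertex graph $G$ with $\nu(G)=t$ satisfies*

$$
e(G)\le \max\{18t^2,\ 3t(n-3t)\}+22n\sqrt t+12n. \tag{1}
$$

*Consequently, for all $n\ge1$ and $\beta\in[0,1/6]$,*

$$
\Xi(\beta)n^2-7n\ \le\ \mathrm{ex}(n,\beta n\cdot H)\ \le\ \Xi(\beta)n^2+9n^{3/2}+12n. \tag{2}
$$

The idea is to take about $\sqrt t$ random tiles from a maximum tiling, forget their structure, and retile their vertices with the help of the uncovered vertices. The sample is small enough for leaves to be attached greedily, and large enough for rounding losses to be negligible. Since retiling cannot gain a tile, we get a linear trade-off between the edges inside the sample and the edges from the sample to the uncovered vertices (Lemma 4). Averaging then bounds $e(G)$, up to the error term, by a convex combination of $18t^2$ and $3t(n-3t)$.

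The only tool is Perles's bound for caterpillars (see [6]), whose short proof we include. As in [2], which follows the framework of [1], we start from a maximum tiling and single out the vertices with many uncovered neighbours. Lemma 4 was suggested by the viewpoint of fractional covers (see [5]), although they do not appear in the proof.

**Notation.** We write $e(X)$ for the number of edges inside a vertex set $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

## 2. Perles's bound

A *caterpillar* is a tree obtained from a path, its *spine*, by attaching leaves to spine vertices.

**Lemma 3** (Perles)**.** *Let $T$ be a caterpillar with $\ell\ge1$ edges. If an $N$-vertex graph $G$ contains no copy of $T$, then $2e(G)\le(\ell-1)N$.*

*Proof.* Order the edges of $T$ by walking along the spine, listing at each vertex first the attached edges and then the next spine edge. Write the $i$th edge as $x_iy_i$, with all the $x_i$ in the same colour class of $T$. Let $T_i$ be the tree formed by the first $i$ edges. For each $i<\ell$, either $x_{i+1}=x_i$ and $y_{i+1}$ is a new vertex, or $y_{i+1}=y_i$ and $x_{i+1}$ is a new vertex.

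Place the vertices of $G$ on a circle, and let $[u,v]$ be the set of vertices on the closed clockwise arc from $u$ to $v$. Call an ordered pair $(u,v)$ of adjacent vertices *$i$-good* if $T_i$ has an embedding in $G$ that lies in $[u,v]$ and sends $x_i$ to $u$ and $y_i$ to $v$. Let $g_i$ be the number of $i$-good pairs. Then $g_1=2e(G)$ and $g_\ell=0$, so it suffices to show that $g_{i+1}\ge g_i-N$.

Suppose that $x_{i+1}=x_i$. Among the $i$-good pairs with a given first vertex $u$, let $(u,v)$ have the shortest arc. Every other such pair $(u,v')$ is $(i+1)$-good: take the embedding for $(u,v)$ and send $y_{i+1}$ to $v'$, which lies outside $[u,v]$. Thus at most one pair is lost for each $u$. If $y_{i+1}=y_i$, the same argument applies with the second vertex fixed. ∎

A path with $2\mu+1$ edges contains a matching of size $\mu+1$. Also, linking the central edges of $k+1$ disjoint copies of $H$ into a path gives a caterpillar with $6k+5$ edges. Hence Lemma 3 shows that every $N$-vertex graph $G$ satisfies

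$$
e(G)\le \mu N\quad\text{if } G \text{ has no matching of size }\mu+1, \tag{3}
$$

and

$$
e(G)\le (3\nu(G)+2)\,N. \tag{4}
$$

## 3. The retiling lemma

**Lemma 4.** *Let $m\ge1$ be an integer, and let $G$ be a graph with $\nu(G)\le m$. Suppose that $V(G)$ is partitioned into sets $X$ and $R$ with $|X|=6m$. Then there is an integer $a$ with $0\le a\le 3m$ such that*

$$
e(X)\le(3m+2)(6m-a)\qquad\text{and}\qquad e(X,R)\le (a+2)|R|+72m^2 .
$$

*Proof.* Let $L$ be the set of vertices of $X$ with at least $12m$ neighbours in $R$. Choose a maximum matching $M$ in $G[L]$, say with $\mu$ edges. Then choose a maximal family of vertex-disjoint claws $K_{1,3}$, each with its centre in $R$ and its three leaves in $L\setminus V(M)$. Say there are $c$ claws.

Let $A$ consist of the vertices of $M$ and the leaves of the claws, and let $B=X\setminus A$. Put

$$
a=|A|=2\mu+3c,\qquad b=|B|=6m-a .
$$

*Edges between $X$ and $R$.* At most $a|R|$ of these edges meet $A$. By maximality of the family of claws, each vertex of $R$ that is not a claw centre has at most two neighbours in $L\setminus A$. This accounts for at most $2|R|$ further edges. Every remaining edge meets $X\setminus L$ or a claw centre. Each vertex of $X\setminus L$ lies in fewer than $12m$ remaining edges, and each vertex of $L$ lies in at most $c\le2m$. Therefore

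$$
e(X,R)\le (a+2)|R|+6m\cdot12m.
$$

*Edges inside $X$.* Attach two new leaves from $R$ to each end of each edge of $M$, and to one leaf of each claw. This turns each matching edge and each claw into a copy of $H$. Including the claw centres, these copies need $4\mu+3c\le2a\le12m$ vertices of $R$ in total. By the definition of $L$, we can therefore choose the new leaves greedily so that the copies are disjoint.

These $\mu+c$ copies avoid $B$, so $\mu+c+\nu(G[B])\le m$. Multiplying by $3$ gives

$$
\mu+a+3\nu(G[B])\le 3m. \tag{5}
$$

In particular, $a\le3m\le b$. Since $A\subseteq L$, the graph $G[A]$ has no matching of size $\mu+1$, so (3) gives $e(A)\le\mu a\le\mu b$. Applying (4) to $G[B]$ and then using (5), we obtain

$$
e(X)=e(A)+e(A,B)+e(B)\le \mu b+ab+\bigl(3\nu(G[B])+2\bigr)b\le(3m+2)\,b. \qquad ∎
$$

## 4. Proof of Theorems 1 and 2

**Proof of (1).** If $t\le1$, then $e(G)\le5n$ by (4). So assume that $t\ge2$, and put $m=\lceil\sqrt t\,\rceil$. Then $2\le m\le t$.

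Fix an $H$-tiling of size $t$. Let $S$ be the set of covered vertices, let $R=V(G)\setminus S$, and put $r=|R|=n-6t$. The graph $G[R]$ contains no copy of $H$, so (4) gives

$$
e(R)\le2r. \tag{6}
$$

Choose a set of $m$ tiles uniformly at random, and let $X$ be the set of their vertices. Then $\nu(G[X\cup R])\le m$, since the other $t-m$ tiles avoid $X\cup R$. Lemma 4, applied to $G[X\cup R]$, gives an integer $a=a(X)\in[0,3m]$. Write its expectation as $3\lambda m$, where $0\le\lambda\le1$.

An edge inside $S$ meets at most two tiles, so it lies inside $X$ with probability at least $m(m-1)/t^2$. Taking expectations in the first inequality of Lemma 4 gives

$$
\begin{aligned}
e(S)&\le\frac{t^2}{m(m-1)}(3m+2)(6m-3\lambda m)\\
&=3t^2(2-\lambda)\Bigl(3+\frac5{m-1}\Bigr)
\le 9t^2(2-\lambda)+\frac{60t^2}{m}.
\end{aligned} \tag{7}
$$

An edge between $S$ and $R$ meets $X$ with probability $m/t$. So the second inequality of Lemma 4 gives

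$$
e(S,R)\le\frac tm\bigl((3\lambda m+2)r+72m^2\bigr)=3\lambda tr+\frac{2tr}{m}+72mt. \tag{8}
$$

Now add (6), (7) and (8), and use $n=6t+r$. The main terms sum to

$$
9t^2(2-\lambda)+3\lambda t(n-6t)=(1-\lambda)\cdot18t^2+\lambda\cdot3t(n-3t),
$$

which is at most $\max\{18t^2,\,3t(n-3t)\}$. The other terms sum to

$$
\frac tm(60t+2r)+(72mt+2r)\le\frac{10tn}{m}+12mn\le22n\sqrt t+12n .
$$

This proves (1).

**Proof of (2).** The maximum in (1) equals $\Xi(t/n)n^2$, and $\Xi$ is increasing on $[0,1/6]$. The upper bound in (2) follows, since $t\le\beta n\le n/6$ and $22/\sqrt6<9$.

The lower bound is trivial for $\beta=0$. For $\beta>0$, put $t=\lceil\beta n\rceil-1$ and consider the two constructions used in [2].

- The clique $K_{6t}$ together with $n-6t$ isolated vertices has $18t^2-3t$ edges and satisfies $\nu\le t$.
- The complete bipartite graph $K_{3t,\,n-3t}$ has $3t(n-3t)$ edges. It also satisfies $\nu\le t$, because every copy of $H$ uses three vertices from each side.

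Both graphs have $\nu<\beta n$, and one of them has at least $\Xi(t/n)n^2-3t$ edges. The function $\Xi$ is $6$-Lipschitz on $[0,1/6]$, and $0<\beta-t/n\le1/n$. Hence

$$
\mathrm{ex}(n,\beta n\cdot H)\ge\Xi(\beta)n^2-6n-3t\ge\Xi(\beta)n^2-7n.
$$

This proves Theorem 2, and with it Theorem 1. ∎

## 5. Balanced double stars

The same argument gives a more general result. Let $D_h$ be the tree obtained from an edge by attaching $h-1$ leaves to each end, so that $H=D_3$.

**Theorem 5.** *Fix $h\ge3$. For integers $0\le t\le n/(2h)$, the largest number of edges in an $n$-vertex graph with no $t+1$ disjoint copies of $D_h$ is*

$$
\max\{2h^2t^2,\ ht(n-ht)\}+O_h(n^{3/2}).
$$

*Proof.* The lower bound comes from $K_{2ht}$ with isolated vertices added, and from $K_{ht,\,n-ht}$. For the upper bound, let $\nu$ now count disjoint copies of $D_h$. The main term is increasing in $t$ on the given range, so we may assume that $\nu(G)=t$. In place of (4), Lemma 3 gives $e\le(h\nu+h-1)N$ for every $N$-vertex graph. This also settles the case $t\le1$.

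In Lemma 4, take $|X|=2hm$, define $L$ by the threshold $2h^2m$, and use stars $K_{1,h}$ in place of claws. Then $a=2\mu+hc$. Attach $h-1$ new leaves wherever we attached two. The resulting copies of $D_h$ need $2(h-1)\mu+hc\le ha\le2h^2m$ vertices of $R$, so the greedy choice succeeds. Since $h\ge3$, inequality (5) becomes

$$
\mu+a+h\nu(G[B])\le h\bigl(\mu+c+\nu(G[B])\bigr)\le hm.
$$

Thus $a\le hm\le b$, and the same two edge counts give

$$
e(X)\le(hm+h-1)(2hm-a),\qquad e(X,R)\le(a+h-1)|R|+4h^3m^2 .
$$

Average as in Section 4, with $m=\lceil\sqrt t\,\rceil$, writing the expectation of $a$ as $\lambda hm$. This yields

$$
\begin{aligned}
e(G)&\le h^2t^2(2-\lambda)+\lambda ht(n-2ht)+O_h(tn/m+mn)\\
&=(1-\lambda)\cdot2h^2t^2+\lambda\cdot ht(n-ht)+O_h(n^{3/2}),
\end{aligned}
$$

with $0\le\lambda\le1$, as required. ∎
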